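\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.7]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propx}{Proposition}
\renewcommand{\thepropx}{\Alph{propx}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pw}{\partial_\omega}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Survival and Destruction of Lower Dimensional Tori]{Survival and Destruction of the Lower Dimensional Tori of a Resonant Torus}
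\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a resonant torus of an integrable Hamiltonian, with a given Bryuno frequency, leaves behind under every small analytic perturbation an invariant lower dimensional torus with that frequency and with a fixed width of analyticity. If there are at least two non-resonant frequencies, this happens if and only if there is a single resonance and the Hessian satisfies a saddle condition. For reversible perturbations the saddle condition alone is necessary and sufficient, for any number of resonances. In particular the property fails for convex Hamiltonians.
\end{abstract}

\maketitle

\section{Introduction}

Consider on $\T^m\times\R^m$ a real analytic Hamiltonian
\[
H(\theta,I)=N(I)+f(\theta,I),
\]
with $f$ small. Suppose that $\omega_0=\nabla N(0)$ has exactly $l\ge1$ independent resonances and put $d=m-l$. After an integer change of coordinates, $\omega_0=(\omega,0)$ with $\omega\in\R^d$ non-resonant. We write accordingly $\theta=(q,x)\in\T^d\times\T^l$ and $I=(p,y)\in\R^d\times\R^l$. For $f=0$ the \emph{resonant torus} $\{I=0\}$ is the union of the invariant \emph{leaves} $\T^d\times\{(x,0,0)\}$, each carrying the translation flow with frequency $\omega$.

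A typical perturbation destroys most leaves. This work concerns the following question: for which $N$ does at least one leaf survive \emph{every} small perturbation, with the same frequency and with the uniform analyticity that a KAM scheme provides? We answer it in terms of the Hessian of $N$.

\subsection{A magnetic perturbation of a resonant torus}\label{sc:example}

Take $l=2$ and $N=\omega\cdot p-\frac12|p|^2+\frac12|y|^2$. If $f=V(x)$, a maximum of $V$ gives an invariant torus with real normal exponents. Real exponents cannot resonate with $\omega$, so one may hope that such a torus is robust. Now consider instead
\begin{equation}\label{eq:example}
H=\omega\cdot p-\tfrac12|p|^2+\tfrac12y_1^2+\tfrac12(y_2-\eta\sin x_1)^2+\eta^3(\cos x_1+\cos x_2).
\end{equation}
The leaves that remain invariant are those with $x\in\{0,\pi\}^2$. Their normal exponents solve
\[
(\lambda^2\pm\eta^3)(\lambda^2\pm\eta^3)+\eta^2\lambda^2=0,
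\]
so all four of them, the maximum included, have a pair of imaginary exponents close to $\pm i\eta$. The magnetic term has made every candidate elliptic. As the numbers $k\cdot\omega$ accumulate at $0$ when $d\ge2$, arbitrarily small values of $\eta$ produce an exact resonance with $\omega$. Our counterexamples exploit such a resonance.

\subsection{Previous results}

For perturbations satisfying a non-degeneracy condition, surviving tori were found by Treshchev \cite{Tre} and Cheng and Wang \cite{CW}, among others. For arbitrary perturbations and $d=1$ the tori are periodic orbits, and the convex case is due to Bernstein and Katok \cite{BK}. Recently Tong, Qin and Li \cite{TQL} proved that, for a fixed perturbation $\varepsilon f$ of a non-degenerate $N$, at least $l+1$ tori survive for a set of frequencies of asymptotically full measure. That set depends on the perturbation.

For a \emph{prescribed} frequency and an arbitrary perturbation, the expectation recorded in \cite{CG} is that one torus always survives when $N$ is convex. Cheng \cite{Ch} considered convex $N$ with $l=1$. Plotnikov and Kuznetsov \cite{PK} treated $l=1$ and Diophantine $\omega$ under the saddle condition (S) stated below. Corsi, Feola and Gentile \cite{CFG} allowed Bryuno frequencies, for $l=1$, a non-convex quadratic $N$ and $f=f(\theta)$. Corsi and Gentile \cite{CG} obtained a torus for any $l$ when $N=\omega\cdot p+\frac12|y|^2$ and $f=f(q,x)$ is even in $q$. Finally, Trujillo \cite[Theorems 2.1 and 2.3]{Tru} stated that (S) suffices for any $l$, any Diophantine $\omega$ and any small $f$. His construction \cite[Section 3]{Tru} produces a torus analytic in a strip independent of $f$.

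\subsection{Resonant tori that survive every perturbation}

Let $d\ge2$ and let $\omega$ be a Bryuno vector. Theorem \ref{thm:main} states that survival, with a strip independent of $f$, holds for all perturbations if and only if $l=1$ and (S) holds. For reversible perturbations it holds if and only if (S) holds, whatever the value of $l$. The positive half relaxes the Diophantine condition of \cite{PK,Tru} to the Bryuno condition. It also places the torus at distance $O(\|f\|)$ from a leaf, where \cite{Tru} has $O(\|f\|^{1/2})$.

The negative half has two consequences for earlier work. First, in the convex case no uniform strip is possible, even for $l=1$, the setting of \cite{Ch}. Second, the uniform conclusion reached in \cite[Section 3]{Tru} is false for $l\ge2$ and $d\ge2$. We refer here to the arXiv version of September 2021, where the gap is as follows. In \cite[Lemmas 5.2 and 6.4]{Tru} the mean of the matrix of coefficients of the monomials $x_iy_j$ is removed by using the $xx$-block of the Hessian of a generating function. That block is symmetric, so the antisymmetric part of the matrix cannot be removed. This part vanishes when $l=1$, and it is the magnetic term of \eqref{eq:example}. Reversibility is a hypothesis that repairs the statement.

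We also exclude tori that are merely continuous: near the leaves, by $C^\infty$ perturbations (Theorem \ref{thm:smooth}), and globally, by entire perturbations of a particular indefinite $N$ (Theorem \ref{thm:split}). One point is left open. For definite resonant block $Q$, our analytic counterexamples exclude tori of any width fixed in advance, but not tori whose width shrinks with the perturbation. Thus for $l\ge2$ we neither prove nor refute the bare existence statement of \cite[Theorem 2.3]{Tru}, read with no uniformity at all.

\section{Statements of the main results}

\subsection{Notations}

Let $\T=\R/2\pi\Z$, $\T^n_r=\{\theta\in\C^n/2\pi\Z^n:|\mathrm{Im}\,\theta_j|<r\}$, $B_s=\{I\in\C^m:|I|<s\}$ and $\Sigma_{r,s}=\T^m_r\times B_s$. We denote by $\|f\|$ the supremum norm on $\Sigma_{r,s}$. For a function $g$ of $\alpha\in\T^d$ we write $\hat g_k$ for its Fourier coefficients, $\av g=\hat g_0$, $\tilde g=g-\av g$ and $\pw g=\omega\cdot\partial_\alpha g$. For $k\in\Z^d$ let $|k|=\sum|k_j|$, and put
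\[
\psi(K)=\min_{0<|k|\le K}|k\cdot\omega|.
\]
The vector $\omega$ is \emph{Bryuno} if $\sum_j2^{-j}|\log\psi(2^j)|<\infty$. This implies
\begin{equation}\label{eq:subexp}
\log\psi(K)=o(K).
\end{equation}

Throughout, $d\ge2$, $\omega$ is non-resonant, and $N$ is real analytic near $\overline{B_s}$ with $\nabla N(0)=\omega_0=(\omega,0)$. We write
\[
S=\nabla^2N(0)=\begin{pmatrix}A&B\\B^T&Q\end{pmatrix},\qquad M=A-BQ^{-1}B^T.
\]
As in \cite{Tru}, we assume that $S$ and the $l\times l$ block $Q$ are invertible. We take $s$ so small that $\|\nabla^2N-S\|\le\frac12\|S^{-1}\|^{-1}$ on $B_s$. The \emph{saddle condition} is
\begin{equation}\tag{S}
M\text{ and }Q\text{ are definite, with opposite signs.}
\end{equation}
A \emph{resonance} is a non-zero vector $\kappa\in\{0\}\times\Z^l$. A function is \emph{reversible} if it is invariant under
\[
\iota(q,x,p,y)=(-q,x,p,-y).
\]

An \emph{$\omega$-torus} of $H$ is a map $\phi(\alpha)=((\alpha,0)+u(\alpha),I(\alpha))$, with $u,I:\T^d\to\R^m$ continuous and $|I|<s$, such that $t\mapsto\phi(\alpha+t\omega)$ is an orbit of $H$ for every $\alpha$. It has \emph{width $\rho$} if it extends to a holomorphic map $\T^d_\rho\to\Sigma_{r,s}$. We say that the resonant torus \emph{survives} a class of perturbations if there are $\rho,\epsilon_0>0$ such that $N+f$ has an $\omega$-torus of width $\rho$ for every real analytic $f$ in the class with $\|f\|<\epsilon_0$. No closeness to a leaf is required, and $\rho$ may be as small as we like.

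\subsection{Statements}

\begin{thm}\label{thm:main}
Let $\omega$ be a Bryuno vector.
\begin{enumerate}
\item[(i)] The resonant torus survives all perturbations if and only if $l=1$ and \textup{(S)} holds.
\item[(ii)] If $N$ is reversible, the resonant torus survives all reversible perturbations if and only if \textup{(S)} holds.
\end{enumerate}
\end{thm}

This follows from the next two results. In the first we allow, as in \cite{Tru}, an additional term that need not be small.

\begin{thm}\label{thm:survival}
Let $\omega$ be a Bryuno vector, assume \textup{(S)}, and let $h=O(|I|^3)$ be bounded and real analytic on $\Sigma_{r,s}$. There are $\epsilon_0,C>0$ with the following property. Let $f$ be real analytic with $\|f\|<\epsilon_0$, and suppose that $l=1$ or that $H=N+h+f$ is reversible. Then $H$ has an $\omega$-torus $\phi$ of width $r/8$ and, for some $x_0\in\T^l$,
\[
\sup_{\alpha\in\T^d_{r/8}}|\phi(\alpha)-(\alpha,x_0,0,0)|\le C\|f\|.
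\]
\end{thm}

\begin{thm}\label{thm:destruction}
Assume \eqref{eq:subexp}, and suppose that $S$ is definite on a two-dimensional plane containing a resonance. For all $\rho,\epsilon>0$ there is a trigonometric polynomial $f$ in $\theta$, affine in $I$, with $\|f\|<\epsilon$, such that $N+f$ has no $\omega$-torus of width $\rho$. If $B=0$ and the plane contains a non-zero vector of $\R^d\times\{0\}$, then $f$ can be taken reversible.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sufficiency is Theorem \ref{thm:survival}. The form $S$ restricts to $Q$ on $\{0\}\times\R^l$, and to $M$ on the $S$-orthogonal complement $\{(e,-Q^{-1}B^Te)\}$. If (S) fails, the non-degenerate forms $M$ and $Q$ take a common sign. By density, $Q$ takes this sign at a resonance, and we obtain a plane as in Theorem \ref{thm:destruction}. If $N$ is reversible then $B=0$, so the last sentence of that theorem applies. If (S) holds and $l\ge2$, any two independent resonances span a definite plane.
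\end{proof}

The remaining two results need no arithmetic condition.

\begin{thm}\label{thm:smooth}
Let $N=\omega\cdot p+\frac12SI\cdot I$, and suppose that $S$ is definite on a plane orthogonal to $\omega_0$ and containing a resonance. There are $\rho_0>0$ and functions $f_j\to0$ in $C^\infty(\T^m\times\{|I|\le s\})$ such that no $\omega$-torus of $N+f_j$ is $\rho_0$-close to a leaf in the $C^0$ distance.
\end{thm}

The hypothesis holds if $S$ is definite. It also holds if $l\ge2$ and (S) is satisfied.

\begin{thm}\label{thm:split}
Let $d=l=4$ and $N=\omega\cdot p+p_1p_3+p_2p_4+y_1y_3+y_2y_4$. For all $r,s,\epsilon>0$ there is a trigonometric polynomial $f$ in $\theta$, affine in $I$, with $\|f\|<\epsilon$, such that $N+f$ has no $\omega$-torus at all.
\end{thm}

\subsection{Outline of the proofs}

For Theorem \ref{thm:survival} we solve the invariance equation up to a constant counter-term, as in Moser \cite{Mo}, and at the same time reduce its linearization to a constant matrix $\Lambda$. The parameter is the mean of the torus, and the iteration is cut off where $\Lambda$ is far from having real spectrum. The counter-term is the symplectic gradient of an action $\zeta$. We show that the cut-offs never act at a min-max point of $\zeta$. This is the only place where we use that $l=1$ or that $H$ is reversible.

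The use of an extremum of the action comes from \cite{PK,CG,Tru}, and its combination with cut-offs from \cite{CG,Tru}. Correcting an embedding in an adapted frame is the method of \cite{LGJV}. A frame with prescribed mean, and the symplectic quotient used in Section \ref{sc:B}, also appear in \cite{TQL}. The slowly converging iteration follows \cite{Po}.

For Theorem \ref{thm:destruction} we build a system with two candidate leaves, both elliptic with normal frequency $k\cdot\omega$, and we force it at the mode $k$. Normally the nonlinearity would detune the resonance. We prevent this by making the oscillations around both leaves isochronous to high order. A torus of width $\rho$ is exponentially close to one of the two leaves, and at that distance the nonlinearity is too weak to balance the forcing.

\section{Proof of Theorem \ref{thm:survival}}\label{sc:survival}

Replacing $(H,\omega)$ by $(-H,-\omega)$ if necessary, we assume $M<0<Q$. We may suppose $f\ne0$. Put $\sigma=\|f\|^{1/3}$, substitute $\sigma I$ for $I$ and divide by $\sigma$. Up to a constant the Hamiltonian becomes $\omega\cdot p+P$, where
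\[
P=\tfrac\sigma2SI\cdot I+O(\sigma^2)\quad\text{on }\Sigma_{r,3}.
\]
Let $\JJ=\left(\begin{smallmatrix}0&\Id\\-\Id&0\end{smallmatrix}\right)$ and $Y=\JJ\nabla P$. In Sections \ref{sc:survival}--\ref{sc:A}, $\sigma$ is small and constants do not depend on $\sigma$ or on the step $n$.

\subsection{The KAM scheme}

The parameter $z$ ranges over $D=\T^m\times\{I\in\R^m:|I|<1\}$. For $U\subset D$ open and $g=g(\alpha,z)$ let
\[
\|g\|_{\rho,U}=\sum_ke^{\rho|k|}\|\hat g_k\|_{C^2(U)}.
\]
With the usual normalization of the $C^2$ norm, these are Banach algebra norms. We omit $U$ when $z$ is fixed and no derivative in $z$ is taken.

The unknowns are a vector $u(\alpha,z)\in\R^{2m}$ with $\av u=0$ and real $2m\times2m$ matrices $\Theta(\alpha,z)$, $\Lambda(z)$ with $\av\Theta=\Id$. To them we associate
\begin{gather*}
\phi=z+(\alpha,0)+u,\qquad \lambda=\av{Y(\phi)},\qquad \zeta=\av{P(\phi)}+\tfrac12\av{\JJ\pw u\cdot u},\\
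E=\pw u-Y(\phi)+\lambda,\qquad F=\pw\Theta-DY(\phi)\Theta+\Theta\Lambda.
\end{gather*}
Thus $\phi(\cdot,z)$ is invariant when $E$ and the counter-term $\lambda$ vanish at $z$. Taylor expansion in $u$ shows that $P(\phi)$, $Y(\phi)$ and $DY(\phi)$ are analytic functions of $u$, of size $O(\sigma)$, on a fixed ball for $\|\cdot\|_{\rho,U}$, uniformly in $U$ and in $\rho\le r/2$. Since $\JJ\pw$ is a symmetric operator and $\nabla P=-\JJ Y$,
\begin{equation}\label{eq:gradient}
\nabla\zeta=-\JJ\lambda+\av{(D_zu)^T\JJ E}.
\end{equation}

Let $\cR$ be the set of real $2m\times2m$ matrices with real spectrum and Frobenius norm at most $1$. Distances between matrices refer to this norm. Put $\delta_0=(C_0\sigma)^{1/20}$, with $C_0$ a large constant, and $\delta_n=4^{-n}\delta_0$.

\begin{propx}\label{prop:A}
There are numbers $r/2=\rho_0>\rho_1>\dots>r/4$ and triples $(u_n,\Theta_n,\Lambda_n)$ defined for all $z\in D$, starting from $(0,\Id,0)$, with the following properties.
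\begin{enumerate}
\item[(a)] In the norm $\|\cdot\|_{\rho_{n+1},D}$ we have $u_{n+1}-u_n=O(\delta_n^{16})$, $\Theta_{n+1}-\Theta_n=O(\delta_n^6)$ and $\Lambda_{n+1}-\Lambda_n=O(\delta_n^6)$.
\item[(b)] On $U_n=\{z:\dist(\Lambda_n(z),\cR)<\delta_n\}$ we have $\|E_n\|_{\rho_n,U_n}\le\delta_n^{20}$ and $\|F_n\|_{\rho_n,U_n}\le\delta_n^{10}$.
\item[(c)] Each triple is invariant under the substitutions $(\alpha,z)\mapsto(\alpha-a,z+(a,0))$, $a\in\T^d$. If $P$ is reversible, it is also invariant under
\[
(u,\Theta,\Lambda)(\alpha,z)\longmapsto(\iota u,\ \iota\Theta\iota,\ -\iota\Lambda\iota)(-\alpha,\iota z).
\]
\end{enumerate}
\end{propx}

By (a), the actions $\zeta_n$ converge in $C^2(D)$ to a function $\zeta$. Since $\delta_0^{32}=o(\sigma)$,
\begin{equation}\label{eq:zeta}
\|\zeta-\zeta_n\|_{C^2}=O(\delta_n^{16}),\qquad \|\zeta-\tfrac\sigma2SI\cdot I\|_{C^2}=o(\sigma).
\end{equation}
By (c), $\zeta$ does not depend on $q$, and it is reversible if $P$ is.

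\subsection{Vanishing of the counter-term}

\begin{propx}\label{prop:B}
If $l=1$ or $P$ is reversible, then $\zeta$ has a critical point $z_*$ that belongs to every $U_n$.
\end{propx}

\subsection{End of the proof}

At $z_*$ we have $E_n\to0$, and $\lambda_n\to0$ by \eqref{eq:gradient}. So $\lim\phi_n(\cdot,z_*)$ is invariant. In the original variables it is an $\omega$-torus mapping $\T^d_{r/4}$ into $\Sigma_{r/2,2\sigma}$. Along it,
\[
\pw I=-\partial_\theta(h+f)=O(\sigma^3),\qquad \pw u=SI+O(|I|^2+\sigma^3),
\]
where $u$ now denotes the angular displacement. By \eqref{eq:subexp}, $\pw$ has a bounded inverse on functions of zero mean, with any fixed loss of width. Hence $\tilde I=O(\sigma^3)$ on $\T^d_{r/6}$. The mean of the second equation gives $\av I=O(|\av I|^2+\sigma^3)$, so $\av I=O(\sigma^3)$. Then $\tilde u=O(\sigma^3)$ on $\T^d_{r/8}$. As $\sigma^3=\|f\|$, a translation of $\alpha$ completes the proof. \qed

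\section{Proof of Proposition \ref{prop:B}}\label{sc:B}

Fix a small $c>0$. By \eqref{eq:zeta}, for $|p|\le c$ the function $y\mapsto\zeta(x,p,y)$ is strictly convex on $|y|\le\frac12$ and has an interior minimum. The minimum value is $\frac\sigma2Mp\cdot p+o(\sigma)$. It therefore attains its maximum over $\T^l\times\{|p|\le c\}$ at an interior point. This defines a critical point $z_*$ of $\zeta$, whose $q$-component we take to be $0$.

Let $\cH=\nabla^2\zeta(z_*)=O(\sigma)$, and let $\cE\subset\ker\cH$ be the space of $q$-directions. The $yy$-block of $\cH$ is positive definite and its Schur complement is negative semi-definite. So $\cH$ has exactly $l$ positive eigenvalues. In the reversible case the minimum is at $y=0$, so $\iota z_*=z_*$. Then $\cH$ commutes with $\iota$, is $\le0$ on the $(x,p)$-space and is $\ge0$ on the $(q,y)$-space.

We have $U_0=D$. Assuming $z_*\in U_n$, we shall prove that
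\begin{equation}\label{eq:goal}
\dist(\Lambda_n(z_*),\cR)=O(\delta_n^8).
\end{equation}
By Proposition \ref{prop:A}(a) this gives $z_*\in U_{n+1}$, and the proposition follows. We drop the index $n$ and evaluate everything at $z_*$. We write $\approx$ for equality up to $O(\delta^8)$ in the norm $\|\cdot\|_0$. The truncated inverse $\cG$ of $\pw-\Lambda$ is defined in Lemma \ref{lem:linear}.

\subsection*{The symplectic form in the frame}
Let $\Gamma=\Theta^T\JJ\Theta$. Since $DY^T\JJ+\JJ DY=0$,
\[
\pw\Gamma+\Lambda^T\Gamma+\Gamma\Lambda=O(\delta^{10}).
\]
By Lemma \ref{lem:linear}, $\Gamma\approx\Gamma_0:=\av\Gamma$. This matrix is antisymmetric and equals $\JJ+o(1)$. Taking the mean of the equation shows that $\Gamma_0\Lambda\approx(\Gamma_0\Lambda)^T$. From $\Theta^{-1}=\Gamma^{-1}\Theta^T\JJ$ and $\av\Theta=\Id$ we get $\av{\Theta^{-1}}\JJ\approx-\Gamma_0^{-1}$.

\subsection*{The Hessian of the action}
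By \eqref{eq:gradient} and \eqref{eq:zeta}, $D_z\lambda=\JJ\cH+O(\delta^{16})$. Write $D_z\phi=\Theta w$. Differentiating the definition of $E$ with respect to $z$ gives
\[
\pw w-\Lambda w=-\Theta^{-1}\JJ\cH+O(\delta^{10}).
\]
Therefore
\begin{equation}\label{eq:w}
\Lambda\av w\approx-\Gamma_0^{-1}\cH,\qquad \tilde w\approx-\cG(\Theta^{-1})\JJ\cH.
\end{equation}
Moreover $\Id=\av{D_z\phi}=\av w+\av{\Theta\tilde w}$, so
\[
\av w\approx\Xi:=\Id+R\cH,\qquad R=\av{\Theta\,\cG(\Theta^{-1})}\JJ=O(1).
\]
Thus $-\Gamma_0\Lambda\approx\cH\Xi^{-1}$. The left side is approximately symmetric, so we may replace the right side by its symmetric part
\[
\cS=\Xi^{-T}(\cH+\cH R_s\cH)\Xi^{-1},\qquad R_s=\tfrac12(R+R^T).
\]
The symmetric matrices $(\Id+t\cH R_s)\cH$, $0\le t\le1$, have constant rank. Hence $\cS$ has the same inertia as $\cH$. Also $\cS=\cH+O(\sigma^2)$ and $\cS\cE=0$.

Let $e_1,\dots,e_d$ be the standard basis of $\cE$. As $\cH e_i=0$, we have $we_i\approx e_i$. By Proposition \ref{prop:A}(c), $\Theta e_i\approx D_z\phi\,e_i=\partial_{\alpha_i}\phi$. Consequently
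\[
e_i\cdot\Gamma_0e_j\approx\av{\partial_{\alpha_i}\phi\cdot\JJ\partial_{\alpha_j}\phi}=0,
\]
the last equality following by integration by parts. Let $\Gamma_1$ be $\Gamma_0$ with its $qq$-block replaced by zero. We have shown that
\[
\Lambda\approx\Lambda_*:=-\Gamma_1^{-1}\cS=O(\sigma).
\]
It remains to see that $\Lambda_*$ has real spectrum.

\subsection*{The case $l=1$}
Let $\cE^\perp\supset\cE$ be the $\Gamma_1$-orthogonal of $\cE$. The matrix $\Lambda_*$ vanishes on $\cE$ and takes values in $\cE^\perp$. Its non-zero eigenvalues are thus eigenvalues of the induced map on $\cE^\perp/\cE$. This quotient is a symplectic plane, and the induced map is, up to sign, the Hamiltonian vector field of the quadratic form induced by $\cS$. Its eigenvalues are real unless that form is definite.

The form is not positive definite, because $\cS$ has only one positive eigenvalue. It is not negative definite either. Indeed $\Gamma_1=\JJ+o(1)$, so $\cE^\perp$ contains a vector $o(1)$-close to the unit vector in the $y$-direction. On that vector $\cS$ takes the value $\sigma(Q+o(1))>0$.

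\subsection*{The reversible case}
By Proposition \ref{prop:A}(c), $\Theta(-\alpha)=\iota\Theta(\alpha)\iota$ and $\iota\Lambda\iota=-\Lambda$. Thus $g=\cG(\Theta^{-1})$ satisfies $g(-\alpha)=-\iota g(\alpha)\iota$. Since $\iota\JJ\iota=-\JJ$, the matrices $R$ and $\cS$ commute with $\iota$, and $\Gamma_1$ anticommutes with it. In the splitting into the $(x,p)$-space and the $(q,y)$-space,
\[
\cS=\begin{pmatrix}\cS_+&0\\0&\cS_-\end{pmatrix},\qquad \Gamma_1^{-1}=\begin{pmatrix}0&\Upsilon\\-\Upsilon^T&0\end{pmatrix}.
\]
The inertia argument applies to each block and gives $\cS_+\le0\le\cS_-$. The matrix $\Lambda_*^2$ is block diagonal, with blocks $(\Upsilon\cS_-\Upsilon^T)(-\cS_+)$ and $(-\Upsilon^T\cS_+\Upsilon)\cS_-$. Each is a product of two positive semi-definite matrices, so its spectrum lies in $[0,\infty)$. Hence $\Lambda_*$ has real spectrum, which proves \eqref{eq:goal}. \qed

\section{Proof of Proposition \ref{prop:A}}\label{sc:A}

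For $n=0$, (b) holds if $C_0$ is large enough. Suppose that the triples up to index $n$ have been constructed, and drop this index. By (a), $u$, $\Theta-\Id$ and $\Lambda$ are $O(\delta_0^6)$. Let $K_n$ be as in Lemma \ref{lem:linear}, and let $\Pi$ be the truncation to the modes $|k|\le K_n$. We first define corrections on $U_n$, where estimates are in the norm $\|\cdot\|_{\rho_n,U_n}$.

\subsection*{Correction of the torus}
Define $\mu(z)\in\R^{2m}$ by the linear equation
\[
\av{\Theta^{-1}(\mu-E)}=\Lambda\av{\Theta\,\cG(\Theta^{-1}(\mu-E))}.
\]
By the second bound in \eqref{eq:G}, its matrix is $\Id+O(\delta_0^6)$ and $\mu=O(\delta^{20})$. Define $v$ by
\[
\tilde v=\cG(\Theta^{-1}(\mu-E)),\qquad \av v=-\av{\Theta\tilde v}.
\]
Then $v=O(\delta^{18})$, $\av{\Theta v}=0$ and $\pw v-\Lambda v=\Pi(\Theta^{-1}(\mu-E))$. For $u^+=u+\Theta v$ we obtain
\begin{equation}\label{eq:Eplus}
\pw u^+-Y(\phi^+)=\mu-\lambda-\Theta(1-\Pi)(\Theta^{-1}(\mu-E))+Fv+O(\|v\|^2).
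\end{equation}
The new error $E^+$ is the part of \eqref{eq:Eplus} with zero mean.

\subsection*{Correction of the frame}
Let $\cG'$ be the operator of Lemma \ref{lem:linear} for $\cL V=\Lambda V-V\Lambda$. Define $V$ and $\Delta$ by
\[
\tilde V=-\cG'(\Theta^{-1}F),\qquad \av V=-\av{\Theta\tilde V},\qquad \Delta=\cL\av V-\av{\Theta^{-1}F}.
\]
Then $V,\Delta=O(\delta^8)$, $\av{\Theta V}=0$ and $\pw V-\cL V+\Delta=-\Pi(\Theta^{-1}F)$. For $\Theta^+=\Theta(\Id+V)$ and $\Lambda^+=\Lambda+\Delta$ we obtain
\begin{equation}\label{eq:Fplus}
F^+=\Theta(1-\Pi)(\Theta^{-1}F)+FV+\Theta V\Delta-(DY(\phi^+)-DY(\phi))\Theta^+.
\end{equation}

Put $\rho_{n+1}=\rho_n-C_1/K_n$. By \eqref{eq:Eplus} and \eqref{eq:Fplus},
\[
\|E^+\|_{\rho_{n+1},U_n}\le Ce^{-C_1}\delta^{20}+C\delta^{28},\qquad \|F^+\|_{\rho_{n+1},U_n}\le Ce^{-C_1}\delta^{10}+C\delta^{16},
\]
with $C$ independent of $C_1$. Fix $C_1$ large and then take $\delta_0$ small. The right sides are then at most $\delta_{n+1}^{20}$ and $\delta_{n+1}^{10}$. By Lemma \ref{lem:linear}, all the $\rho_n$ exceed $r/4$.

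\subsection*{The cut-off}
In the space of matrices, convolve the indicator function of $\{\dist(\cdot,\cR)\le5\delta/8\}$ with a radial mollifier of radius $\delta/8$. Let $\chi(z)$ be the value of the result at $\Lambda(z)$. Then $\chi=1$ where $\dist(\Lambda,\cR)\le\delta/2$, $\chi=0$ where $\dist(\Lambda,\cR)\ge3\delta/4$, and $\|\chi\|_{C^2}=O(\delta^{-2})$. Define on all of $D$
\[
u_{n+1}=u+\chi\Theta v,\qquad \Theta_{n+1}=\Theta+\chi\Theta V,\qquad \Lambda_{n+1}=\Lambda+\chi\Delta.
\]
This gives (a). On the open set $U_{n+1}$ we have $\dist(\Lambda,\cR)<\delta/4+O(\delta^6)<\delta/2$. So $\chi=1$ there, and (b) follows.

Finally, the formulas for the corrections commute with the substitutions in (c). For the second substitution this uses $Y\circ\iota=-\iota Y$ and the fact that $\Lambda\mapsto-\iota\Lambda\iota$ is a linear isometry preserving $\cR$. Hence (c) is preserved. \qed

\section{Proof of Theorem \ref{thm:destruction}}\label{sc:destruction}

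We may suppose that $S$ is positive on the given plane and that the resonance is primitive. After a unimodular change of $(x,y)$, the resonance is the unit vector in the $y_1$-direction. This change only modifies $r$ and replaces $B_s$ by a linear image of it. Let $\vartheta=(q,x_2,\dots,x_l)$ and $J=(p,y_2,\dots,y_l)$. Completing the square,
\begin{equation}\label{eq:square}
SI\cdot I=c\,(y_1+b\cdot J)^2+TJ\cdot J,
\end{equation}
with $c>0$ and $T$ symmetric and invertible. The plane contains a vector $S$-orthogonal to the resonance. Its $J$-component $e$ can be normalized so that $Te\cdot e=1$. Under the last assumption of the theorem, $Te\cdot J$ depends only on $p$.

\subsection{The perturbation}

Fix smooth functions $a^\circ,V^\circ$ on $\T$ such that the only critical points of $V^\circ$ are $0$ and $\pi$, and
\begin{align*}
a^\circ&=\sqrt3\,x_1,& V^\circ&=V^\circ(0)-\tfrac12x_1^2&&\text{near }0,\\
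a^\circ&=x_1-\pi,& V^\circ&=V^\circ(\pi)+\tfrac12(x_1-\pi)^2&&\text{near }\pi.
\end{align*}
Let $n\ge2$ be an integer, to be chosen later. Take trigonometric polynomials $a,V$ with the same $2n$-jets as $a^\circ,V^\circ$ at $0$ and $\pi$. We take them within a fixed small $C^2$ distance of $a^\circ,V^\circ$, so that $V$ has no other critical point. This is possible because trigonometric polynomials are dense in $C^\infty(\T)$. In particular \emph{the $C^2$ norms of $a$ and $V$ are bounded independently of $n$.}

For $x_*\in\{0,\pi\}$ and $2\le j\le n$, let $\tau_{j,x_*}$ be a trigonometric polynomial whose $2n$-jet is $(x_1-x_*)^{2j}$ at $x_*$ and zero at the other point. Put $V_t=V+\sum t_{j,x_*}\tau_{j,x_*}$. The perturbation is
\begin{equation}\label{eq:f}
f=-\eta\,a(x_1)\,Te\cdot J+\eta^2\Big(\tfrac12a(x_1)^2+V_t(x_1)+\delta\mathcal F\Big),\qquad \mathcal F=\sin x_1\cos(k\cdot q).
\end{equation}
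It is reversible when $Te\cdot J$ depends only on $p$.

Substitute $\eta I$ for $I$. In the rescaled actions, Hamilton's equations read
\begin{equation}\label{eq:scaled}
\dot\theta=\omega_0+\eta\,\partial_IG,\qquad \dot I=-\eta\,\partial_\theta(G+\delta\mathcal F).
\end{equation}
Here $G$ is an analytic function of $z=(x_1,y_1,J)$ and of $(\eta,t)$ near $0$, and
\begin{equation}\label{eq:Gzero}
G|_{\eta=0}=\tfrac c2(y_1+b\cdot J)^2+\tfrac12T(J-ae)\cdot(J-ae)+V_t.
\end{equation}
For small $t$ the only critical points of \eqref{eq:Gzero} are the two points $z_*=(x_*,0,0)$, and they are non-degenerate. They are critical points of $G$ for all $(\eta,t)$, with the same Hessians. At both points $a'^2+V''=2$. Hence, for $J=0$, both are elliptic equilibria in the $(x_1,y_1)$-plane, with frequency $\Omega=\sqrt{2c}$.

\subsection{Isochronous oscillations}

By Lemma \ref{lem:birkhoff}, near each $z_*$ there are symplectic coordinates $(\vartheta',J,X,Y)$, analytic in $(\eta,t)$, in which
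\[
G=g(J,\cI),\qquad \cI=\tfrac12|w|^2,\qquad w=X+iY.
\]
We have $\partial_Jg(0,0)=0$. The matrix $\partial_J^2g(0,0)$ is invertible, being a Schur complement in $\nabla^2G(z_*)$. So the equation $\partial_Jg=0$, which says that $\vartheta$ has the unperturbed frequency, has a solution $J=\mathcal J(\cI)=O(\cI)$. Let
\[
\gamma(\cI)=g(\mathcal J(\cI),\cI)=\sum_j\gamma_j\cI^j.
\]
Then $\gamma'(\cI)=\partial_\cI g(\mathcal J(\cI),\cI)$ and $\gamma_1=\Omega$.

\begin{lem}\label{lem:iso}
There is $t(\eta)=O(\eta)$ such that $\gamma'(\cI)=\Omega+O(\cI^n)$ at both points $z_*$, uniformly for small $\eta$.
\end{lem}

\begin{proof}
For $\eta=0$ and $t=0$, the function $G$ is quadratic up to $O(|z-z_*|^{2n+1})$. Hence so is its normal form, as a function of $(J,X,Y)$. Since $\mathcal J(\cI)=O(\cI)$, we get $\gamma_2=\dots=\gamma_n=0$.

The derivative of $g(J,\cI)$ with respect to a parameter is the time average of the derivative of $G$ over the closed orbit labelled by $(J,\cI)$. Since $\partial_Jg=0$ at $\mathcal J(\cI)$, the same holds for $\gamma(\cI)$. On the orbit labelled by $(\mathcal J(\cI),\cI)$, the function $x_1-x_*$ is a harmonic oscillation of amplitude proportional to $\sqrt\cI$, up to $O(\cI)$. Therefore
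\[
\partial\gamma/\partial t_{j,x_*}=c_j\cI^j+o(\cI^j),\qquad c_j>0,
\]
while the derivatives with respect to the parameters attached to the other point are $o(\cI^n)$. The map sending $t$ to the coefficients $\gamma_2,\dots,\gamma_n$ at both points thus has a triangular, invertible Jacobian. The implicit function theorem concludes the proof.
\end{proof}

\subsection{Choice of the parameters}

Let $L\ge2$ be an integer. By Dirichlet's theorem $\psi(K)=O(1/K)$. So there are arbitrarily large $K$ with $\psi(LK)\le L^{-1/2}\psi(K)$. For such $K$, choose $k$ with $|k|\le LK$ and $k\cdot\omega=\psi(LK)$, and set
\[
\eta=\frac{k\cdot\omega}{\Omega},\qquad t=t(\eta),\qquad \delta=e^{-(2rL+\rho)K},\qquad \mu=e^{-\rho K/4}.
\]
The order of the choices is as follows. First $L$ is fixed so that $\Omega\sqrt L\ge2C_*$, where $C_*$ is the constant found in Step 1 below, which depends on neither $n$ nor $L$. Then $n$ is fixed so that $\mu^{2n}\le\delta$, a condition independent of $K$. Finally $K\to\infty$. Since $\delta|k|e^{r|k|}\to0$, we have $\|f\|=O(\eta)\to0$.

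We write $O^*(\varepsilon)$ for a quantity bounded by $e^{o(K)}\varepsilon$. By \eqref{eq:subexp}, $\eta^{-1}=O^*(1)$.

\subsection{Non-existence}

Suppose that for arbitrarily large $K$ as above there is an $\omega$-torus $\phi$ of width $\rho$. Put $\partial=\eta^{-1}\pw$.

\subsection*{Step 1: a priori bounds}
In this paragraph we use the original actions. The functions $I$ and $\mathrm{Im}\,u$ are bounded on $\T^d_\rho$. Hence the Fourier coefficients of $u$ and $I$ of index $j\ne0$ are $O(e^{-\rho|j|})$. On $\T^d_\rho$ we have $\pw J=O(\eta^2)$ and $\pw y_1=O(\eta)$. By \eqref{eq:subexp}, $\tilde J=O(\eta^2)$ and $\tilde y_1=O(\eta)$ on $\T^d$, with constants that may depend on $n$. The mean of the equation for $\theta$ gives
\[
|\nabla N(\av I)-\omega_0|\le\eta\,|Te|\max|a|+O(\eta^2).
\]
By our choice of $s$, it follows that $|\av I|\le C\eta$ for large $K$, with $C$ independent of $n$ and $L$.

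We return to the rescaled actions. The real torus lies in a convex region $|J|\le2C$, $|y_1|\le C_n$. The Hessian of \eqref{eq:Gzero} does not involve $y_1$. Hence, for large $K$, we have $\|\nabla^2G\|\le C_*$ on this region, with $C_*$ independent of $n$ and $L$.

\subsection*{Step 2: the torus is exponentially close to a leaf}
By \eqref{eq:scaled},
\[
\partial z=(\partial_{y_1}G,-\partial_{x_1}G,0)(z)+O^*(\delta).
\]
As $\partial z$ has zero mean, we may subtract from the right side its value at $\av z$ and get
\[
\|\partial z\|_{L^2}\le C_*\|\tilde z\|_{L^2}+O^*(\delta).
\]
On the modes $0<|j|\le K$, the symbol of $\partial$ has modulus at least $\psi(K)/\eta\ge\Omega\sqrt L\ge2C_*$. The modes $|j|>K$ of $z$ have total size $O^*(e^{-\rho K})$. Therefore $\|\tilde z\|_{L^2}=O^*(e^{-\rho K})$. By Lemma \ref{lem:interp}(ii), $\tilde z=O^*(\mu)$ on $\T^d_{\rho/2}$.

The means of the equations for $\theta$ and $y_1$ now give $\nabla G(\av z)=O^*(\mu)$. On the region of Step 1, $G$ is $C^2$-close to \eqref{eq:Gzero}. So for one of the two non-degenerate critical points,
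\[
z-z_*=O^*(\mu)\quad\text{on }\T^d_{\rho/2}.
\]
Then $\partial u=\partial_IG=O^*(\mu)$, and Lemma \ref{lem:interp}(i) gives $\tilde u=O^*(\mu)$ on $\T^d$. In particular
\[
k\cdot q=k\cdot\alpha+\varphi+O^*(\mu)
\]
for some constant $\varphi$.

\subsection*{Step 3: the resonant mode}
We use the coordinates $(\vartheta',J,X,Y)$ near $z_*$. Along the torus, $J$, $X$ and $Y$ are holomorphic and $O^*(\mu)$ on $\T^d_{\rho/2}$. The function $\sin x_1$ vanishes at $z_*$, and its gradient in $(X,Y)$ there, seen as a complex number $c_0$, is bounded away from zero. Along the real torus all first derivatives of $\mathcal F$ are $O^*(1)$, and
\[
\partial_X\mathcal F+i\partial_Y\mathcal F=c_0\cos(k\cdot\alpha+\varphi)+O^*(\mu).
\]
Let $u'=\vartheta'-(\alpha,0)$. The equations of motion give
\begin{gather*}
\partial u'=\partial_Jg(J,\cI)+O^*(\delta),\qquad \partial J=O^*(\delta),\qquad \partial\cI=O^*(\delta),\\
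\partial w=-i\,\partial_\cI g(J,\cI)\,w-i\delta c_0\cos(k\cdot\alpha+\varphi)+O^*(\delta\mu).
\end{gather*}
By Lemma \ref{lem:interp}(i), $\tilde J$ and $\tilde\cI$ are $O^*(\delta)$. The mean of the first equation then yields $\av J=\mathcal J(\av\cI)+O^*(\delta)$. By Lemma \ref{lem:iso} and the choice of $n$,
\[
\partial_\cI g(J,\cI)=\gamma'(\av\cI)+O^*(\delta)=\Omega+O^*(\delta).
\]
Since $w=O^*(\mu)$, we conclude that
\[
(\partial+i\Omega)w=-i\delta c_0\cos(k\cdot\alpha+\varphi)+O^*(\delta\mu).
\]
The Fourier coefficient of index $-k$ of the left side vanishes, because $k\cdot\omega=\eta\Omega$. Hence $|c_0|=O^*(\mu)$. This is impossible for large $K$. \qed

\section{Proofs of Theorems \ref{thm:smooth} and \ref{thm:split}}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We normalize as in \eqref{eq:square}, and regard $\omega_0$ as a vector of $\R^{m-1}$. The hypothesis gives $e_0$ with $Te_0\cdot e_0>0$ and $e_0\cdot\omega_0=0$. There are $k\in\Z^{m-1}$ with direction arbitrarily close to $e_0$ and with $k\cdot\omega_0$ positive and arbitrarily small. To find them, take an integer vector whose product with $\omega_0$ is small and positive, and add long integer vectors very close to the ray $\R_+e_0$. Put
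\[
\nu=(Tk\cdot k)^{1/2},\qquad e=k/\nu,\qquad \eta=k\cdot\omega_0/\sqrt c.
\]
The vector $e$ stays bounded.

Let $\xi$ be the signed distance from $x_1$ to $\{0,\pi\}$. Fix $a,V,\beta\in C^\infty(\T)$ such that $a'=1$ for $|\xi|\le1$, $V'$ vanishes exactly for $|\xi|\le\frac14$, $\beta=1$ for $|\xi|\le\frac12$, and $\beta=0$ for $|\xi|\ge\frac34$. In the rescaled actions define
\[
X=a(x_1)-Te\cdot J,\qquad Y=y_1+b\cdot J,
\]
and, for $|\xi|<1$,
\[
\Psi=k\cdot(\vartheta-b\xi)-\nu Y,\qquad W=(X+i\sqrt c\,Y)e^{i\Psi}.
\]
Let $f$ be given by \eqref{eq:f}, with $V_t=V$ and $\mathcal F=\beta\re W$. It is small in $C^\infty$ if we take first $\eta$ and then $\delta>0$ small. In the slow time $\eta t$, with derivative $\partial$, the Hamiltonian is
\[
\eta^{-1}\omega_0\cdot J+\tfrac12X^2+\tfrac c2Y^2+\tfrac12\big(TJ\cdot J-(Te\cdot J)^2\big)+V+\delta\beta\re W.
\]
For $|\xi|<1$ we have $\{X,Y\}=1$ and $\{\Psi,X\}=\{\Psi,Y\}=0$, and all three functions commute with $TJ\cdot J-(Te\cdot J)^2$.

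Suppose that on some $\omega$-torus the range of $x_1$ is an interval of length $\ell<\frac14$. There are two cases.

\emph{The range lies in $|\xi|>\frac34$.} Then $J$ is constant. The means of the equations for $x_1$ and $e\cdot\vartheta$ give $\av Y=\av X=0$, so $|X|\le\ell\max|a'|$. The mean of $\partial Y=-Xa'-V'$ gives $|\av{V'}|\le\ell\max|a'|^2$. Since $V'$ does not vanish for $|\xi|\ge\frac34$, this bounds $\ell$ from below by a fixed positive number.

\emph{The range lies in $|\xi|<1$.} Then
\[
\partial\Psi=\sqrt c+\nu(V'+\delta\beta'\re W),
\]
and the mean of $\partial\Psi$ is $k\cdot\omega_0/\eta=\sqrt c$. We have $|W|=O(1/\eta)$. So for small $\delta$ the expression in parentheses has everywhere the sign of $V'$. As $\ell<\frac14$, it cannot take both signs on the torus. It therefore vanishes, and the torus lies in $|\xi|\le\frac14$. There
\[
\partial W=\delta\{W,\re W\}=-i\sqrt c\,\delta,
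\]
which contradicts the boundedness of $W$.

Hence $\ell$ is bounded from below independently of $\eta$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Write $x'=(x_1,x_2)$, $x''=(x_3,x_4)$, and likewise for the other variables. Choose $k\in\Z^2\times\{0\}$ with $2\eta:=k\cdot\omega$ positive and small. Let $\delta=\eta e^{-r|k|}$, $v(x')=(\sin2x_2-\sin^3x_1,\,-\sin2x_1)$ and
\[
f=\eta\,y'\cdot v(x')+\sqrt\eta\,(\cos x_1+\cos x_2)+\delta\sin x_1\cos(k\cdot q).
\]
Then $\|f\|=O(\sqrt\eta)$. The actions $p''$ and $y''$ are conserved, and
\begin{gather*}
\dot q'=\omega'+p'',\qquad \dot x'=y''+\eta v(x'),\qquad \dot x''=y',\\
\dot y'=-\eta Dv^Ty'+\sqrt\eta\,(\sin x_1,\sin x_2)-\delta(\cos x_1\cos(k\cdot q),0).
\end{gather*}
On an $\omega$-torus, taking means gives $p''=0$, $y''=O(\eta)$ and $\av{y'}=0$. During a time $\eta^{-3/4}$, $x'$ moves by $O(\eta^{1/4})$, and $y'$ changes by $\eta^{-1/4}(\sin x_1,\sin x_2)+O(1)$. Since $|y'|<s$, the point $x'$ stays in a disc of radius $O(\eta^{1/4})$ around a point of $\{0,\pi\}^2$.

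In this disc, $\operatorname{div}v=-3\sin^2x_1\cos x_1$ has one sign and vanishes only on a line. By Bendixson's criterion, the planar field $y''+\eta v$ has no closed orbit there. The orbit $x'(t)$ is recurrent, so by the Poincar\'e--Bendixson theorem it is an equilibrium. The mean of the equation for $y'$ then shows that $x'\in\{0,\pi\}^2$. Now $w=y_1+iy_2$ solves
\[
\dot w=-2i\eta w\pm\delta\cos(2\eta t+\varphi)
\]
for some constant $\varphi$. This equation has no bounded solution, a contradiction.
\end{proof}

\section{Lemmata}

\begin{lem}\label{lem:linear}
In the setting of Section \ref{sc:survival}, let $\nu=4m^2$ and let $K_n$ be the largest integer with $\psi(K_n)^\nu\ge\delta_n^{1/2}$. Then $\sum_n1/K_n\to0$ as $\delta_0\to0$.

Suppose that $\Lambda(z)$ is bounded in $C^2(U)$ and that $\dist(\Lambda,\cR)<\delta_n$ on $U$. Let $\cL$ be left multiplication by $\Lambda$, or $V\mapsto\Lambda V-V\Lambda$, or $V\mapsto-\Lambda^TV-V\Lambda$. Then
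\[
\cG g=\sum_{0<|k|\le K_n}(ik\cdot\omega-\cL)^{-1}\hat g_k\,e^{ik\cdot\alpha}
\]
is well defined, and
\begin{equation}\label{eq:G}
\|\cG g\|_{\rho,U}\le C\delta_n^{-2}\|g\|_{\rho,U},\qquad \|\cG g\|_{0,U}\le C\|g\|_{r/4,U}.
\end{equation}
Moreover, at each $z\in U$ we have $\|\tilde g-\cG(\pw g-\cL g)\|_0\le\delta_n^{20}\|g\|_{r/4}$.
\end{lem}

\begin{proof}
If $K_n<2^j$ then $\psi(2^j)^\nu<2^{-n}$. So at most $1+\nu|\log_2\psi(2^j)|$ indices $n$ satisfy $2^{j-1}\le K_n<2^j$, and
\[
\sum_n\frac1{K_n}\le\sum_{2^j>K_0}2^{1-j}\big(1+\nu|\log_2\psi(2^j)|\big).
\]
This is a tail of the Bryuno series, and $K_0\to\infty$ as $\delta_0\to0$.

If $\Lambda\in\cR$, then $\cL$ is a bounded operator with real spectrum on a space of dimension at most $\nu$. By Cramer's rule, or by a Neumann series when $|k\cdot\omega|$ is large,
\[
\|(ik\cdot\omega-\cL)^{-1}\|\le C\psi(|k|)^{-\nu}.
\]
For $|k|\le K_n$ the right side is at most $C\delta_n^{-1/2}$. The bound therefore persists, with a larger constant, when $\dist(\Lambda,\cR)<\delta_n$. Differentiating twice, the $C^2(U)$ norm of the resolvent is at most $C\psi(|k|)^{-3\nu}$. This is bounded by $C\delta_n^{-2}$, and also by $Ce^{r|k|/4}$ in view of \eqref{eq:subexp}. This proves \eqref{eq:G}.

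The last difference in the statement consists of the modes $|k|>K_n$ of $g$. By the maximality of $K_n$ and \eqref{eq:subexp}, $|\log\delta_n|=o(K_n)$. Hence $e^{-rK_n/4}\le\delta_n^{20}$.
\end{proof}

\begin{lem}\label{lem:interp}
Assume \eqref{eq:subexp} and fix $\rho',\beta>0$. Let $g$ be functions on $\T^d$, depending on $K$, with $|\hat g_j|\le e^{o(K)}e^{-\rho'|j|}$ for all $j\ne0$.
\begin{enumerate}
\item[(i)] If $\pw g=O^*(e^{-\beta K})$ on $\T^d$, then $\tilde g=O^*(e^{-\beta K})$ on $\T^d$.
\item[(ii)] If $\|\tilde g\|_{L^2}=O^*(e^{-\beta K})$, then $\tilde g=O^*(e^{-\beta K/4})$ on $\T^d_{\rho'/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Split the Fourier series at $K'=2\beta K/\rho'$. The low modes contribute at most $CK'^d\psi(K')^{-1}\sup|\pw g|$, and the tail is $O^*(e^{-\beta K})$.

(ii) A weighted geometric mean of the two available bounds gives $|\hat g_j|\le e^{o(K)}e^{-\beta K/4}e^{-3\rho'|j|/4}$. Sum over $j$.
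\end{proof}

The last lemma is the classical normal form in one degree of freedom. We recall the proof in order to keep track of the parameters.

\begin{lem}\label{lem:birkhoff}
Let $G(x_1,y_1,J)$ be real analytic, and suppose that $G(\cdot,\cdot,0)$ has a non-degenerate local minimum. Near that point there is an analytic symplectic change of coordinates
\[
(x_1,y_1)=\Phi_J(X,Y),\qquad \vartheta=\vartheta'+\chi(X,Y,J),
\]
which preserves $J$ and makes $G$ an analytic function of $J$ and $X^2+Y^2$. It depends analytically on any further parameters.
\end{lem}

\begin{proof}
Treat $J$ as a parameter. By the Morse lemma, the area $2\pi\cI$ enclosed by a level curve is an analytic function of the level, with positive derivative. The Hamiltonian flow of $\cI$ is a circle action, which is linearized analytically by averaging. In the linearizing coordinates the area form is rotation invariant, so a radial rescaling makes it standard. This defines $\Phi_J$, and each step is analytic in the parameters.

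The form $y_1\,dx_1-Y\,dX$ is closed for each fixed $J$. It therefore equals $\chi\cdot dJ$ plus an exact form, for some analytic $\chi$. Then $J\cdot d\vartheta+y_1\,dx_1$ and $J\cdot d(\vartheta-\chi)+Y\,dX$ differ by an exact form.
\end{proof}

\end{document}
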